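\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{corollary}[defn]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cvginprob}{\overset{p}\to}

\title{A short proof of the limit theorems for Boston assignment algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pritchard and Wilson determined how the naive and adaptive Boston algorithms behave in a large housing allocation problem with independent, uniformly random preferences. They found the limiting laws of the exit round and of the preference rank obtained, both for groups of agents and for one agent at a given place in the tiebreak order. We derive all of these limits from a single coupling lemma. Each agent is paired with a twin who uses the same random numbers but faces a deterministic supply of items. The twins are independent, their outcomes can be read off directly, and one linear recursion shows that an agent rarely differs from her twin. The argument covers both algorithms at once and gives an error $O(n^{-1/2})$, uniformly in the position. The limits of welfare and order bias follow.
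\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

When indivisible goods must be shared out without money, a common procedure is to let agents bid in rounds and to settle conflicts by priority. The Boston algorithms, familiar from school choice \cite{AS,MS}, work in this way. Their simplest setting is housing allocation \cite{HZ}, with $n$ agents, $n$ items and one item for each agent. For uniformly random preferences, Pritchard and Wilson \cite{PW} computed the limiting outcomes as $n\to\infty$ and used them to compare Naive Boston, Adaptive Boston and Serial Dictatorship.

\subsection{Our contribution}

We give one short proof of the five core theorems of \cite{PW}, namely Theorems 3.3, 3.7, 4.1, 4.10 and 4.13 (numbered as in the arXiv version of May 2022). All five are contained in Theorem~\ref{thm:main}, which also supplies a rate of convergence. The limit formulas are due to Pritchard and Wilson, but we assume none of their results.

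The original proof starts from a second-moment calculation for an occupancy problem and a conditional law of large numbers. It then runs four inductions, for groups and for individuals under each algorithm. Ranks under Adaptive Boston require a further urn process and its asymptotic analysis. We replace all of this by Lemma~\ref{lem:coupling}, which compares the agents with independent twins. An agent can part from her twin only to the extent that the number of free items is wrong. That number is wrong only through sampling noise and through agents who have already parted from their twins. These two facts give a linear recursion. The only concentration estimate needed is that a sum of $n$ independent indicators has variance at most $n$.

Section~\ref{s:prelim} describes the random process, and Section~\ref{s:boston} states and proves the main theorem. For completeness, Section~\ref{s:SD} treats Serial Dictatorship, and Sections~\ref{s:welfare} and~\ref{s:bias} deduce the limits of welfare and order bias. Section~\ref{s:conclude} discusses related work and the sources of the method, chiefly the coupling technique of \cite{Sz}.

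\section{Preliminaries}
\label{s:prelim}

\subsection{The mechanisms}

The agents are numbered $1,\dots,n$ in tiebreak order. Their preference lists are independent, uniformly random orderings of the $n$ items (Impartial Culture, IC), and are reported sincerely.

In round $r$ of \emph{Naive Boston} (NB), every unmatched agent bids for her $r$th choice. In each round of \emph{Adaptive Boston} (AB), she bids for her favourite among the items that were free when the round began. In both algorithms, a free item that receives bids goes permanently to the lowest-numbered bidder. Under \emph{Serial Dictatorship} (SD), agents $1,\dots,n$ successively take their favourite free item.

\begin{defn}
For $\theta\in[0,1]$, put $A_n(\theta)=\{1,\dots,\lfloor n\theta\rfloor\}$ and $a_n(\theta)=\max(1,\lfloor n\theta\rfloor)$. An agent is \emph{present} at round $r$ if she is unmatched when that round begins.
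\end{defn}

\subsection{The bidding process in the IC model}
\label{ss:process}

Divide every round into $n$ \emph{turns}, taken by agents $1,\dots,n$ in order. A matched agent does nothing in her turn. An unmatched agent \emph{looks} at the first item on her list that she has not yet looked at. There are three possible \emph{results}.
\begin{itemize}
\item \emph{Win}: the item is free. She takes it, and her turn ends.
\item \emph{Skip} (AB only): the item was taken in an earlier round. She looks again in the same turn.
\item \emph{Loss}: any other case. Her turn ends.
\end{itemize}
The last look of a turn is the agent's bid, and a free item goes to its earliest bidder, so this procedure is exactly the given algorithm. The rank of a bid is the number of looks that the agent has made up to and including it. At all times there are as many free items as unmatched agents.

\begin{lemma}
\label{lem:look}
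Suppose an agent is about to look at her $s$th choice. Let $X$ be the number of items now free, and $N$ the number that were free when the current round began. Then $X\le N\le n-s+1$. Given all earlier looks, the result is a win, a loss or a skip with probabilities $\alpha$, $\beta-\alpha$ and $1-\beta$, where
\begin{equation}
\label{eq:thresholds}
\alpha=\frac{X}{n-s+1},\qquad
\beta=\begin{cases}1&\text{for NB,}\\[2pt] \dfrac{N}{n-s+1}&\text{for AB.}\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Each of her first $s-1$ choices gave either a skip, or a loss in an earlier round. In both cases it was taken before the current round began. The other $n-s+1$ items therefore include the $N$ that were free at that time. Under IC, her $s$th choice is conditionally uniform on these $n-s+1$ items. Exactly $X$ of them give a win, and under AB exactly $N$ of them do not give a skip.
\end{proof}

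The identity of the next agent to look, and the numbers $X$, $N$ and $s$, are all determined by the earlier results. We may therefore forget the items and generate the results, with the correct joint law, from independent uniform variables $U_{raj}$ on $[0,1)$. The $j$th look of agent $a$ in round $r$ is
\begin{equation}
\label{eq:rule}
\text{a win if }U_{raj}<\alpha,\quad
\text{a loss if }\alpha\le U_{raj}<\beta,\quad
\text{a skip if }U_{raj}\ge\beta.
\end{equation}
We use this construction from now on.

\section{Naive and Adaptive Boston}
\label{s:boston}

\subsection{Limiting quantities}

One recursion serves for both algorithms.

\begin{defn}
\label{def:limits}
Let $x_1(\theta)=\theta$ on $[0,1]$. For $r\ge1$, put $w_r=x_r(1)$, let $p_r=1$ for NB and $p_r=w_r$ for AB, and define
\[
v_r(\theta)=w_r\,e^{-x_r(\theta)/p_r},\qquad
x_{r+1}(\theta)=x_r(\theta)-w_r+v_r(\theta).
\]
Let $u_{rs}=\PP(G_1+\dots+G_r=s)$, where the $G_k$ are independent and $\PP(G_k=j)=p_k(1-p_k)^{j-1}$ for $j\ge1$ (with $0^0=1$).
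\end{defn}

Differentiating, and evaluating at $\theta=1$, we get
\begin{equation}
\label{eq:derivative}
x_{r+1}'=x_r'+v_r'=x_r'\Bigl(1-\frac{v_r}{p_r}\Bigr),\qquad
w_{r+1}=v_r(1)=w_re^{-w_r/p_r}.
\end{equation}
By induction, $x_r$ is smooth and nondecreasing, $x_r(0)=0$, and
\[
0<v_r(\theta)\le v_r(0)=w_r\le p_r\le1 .
\]
We shall see that $v_r(\theta)$ is the limiting fraction of items still free when round $r$ reaches relative position $\theta$.

\begin{theorem}[groups of agents and individual agents]
\label{thm:main}
Consider NB or AB, and fix $s\ge r\ge1$. Let $H_a$ be one of the following events, and $h$ the function beside it.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|}
\hline
 & $H_a$: agent $a$ \dots & $h$\\
\hline
1 & is present at round $r$ & $x_r'$\\
2 & bids for her $s$th choice in round $r$ & $u_{rs}\,x_r'$\\
3 & bids for her $s$th choice in round $r$ and loses & $u_{rs}\,x_{r+1}'$\\
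4 & bids for her $s$th choice in round $r$ and wins & $u_{rs}\,(x_r'-x_{r+1}')$\\
5 & is matched to her $s$th choice & $q_s:=\sum_{k=1}^s u_{ks}\,(x_k'-x_{k+1}')$\\
\hline
\end{tabular}
\end{center}
There is a constant $C$, depending only on $s$, such that for all $n$ and all $\theta\in[0,1]$,
\begin{enumerate}[(i)]
\item $\displaystyle \E\,\biggl|\frac1n\sum_{a\in A_n(\theta)}1_{H_a}-\int_0^\theta h(\phi)\,d\phi\biggr|\le\frac{C}{\sqrt n}$;
\item $\displaystyle \bigl|\PP(H_{a_n(\theta)})-h(\theta)\bigr|\le\frac{C}{\sqrt n}$.
\end{enumerate}
\end{theorem}

\begin{remark}
In the notation of \cite{PW}, NB has $w_r=\omega_r$, $x_r=z_r$ and $1-v_r/p_r=f_r$, where
\[
\omega_{r+1}=\omega_re^{-\omega_r},\qquad z_{r+1}=z_r-\omega_r(1-e^{-z_r}),
\]
and $u_{rs}=1_{r=s}$. For AB we have $w_r=e^{1-r}$, $x_r=y_r$ and $1-v_r/p_r=g_r$, where
\[
y_{r+1}=y_r-e^{1-r}\bigl(1-\exp(-e^{r-1}y_r)\bigr),
\]
and $u_{rs}$ is defined as it is there. Part (i) implies convergence in probability, and $\int_0^\theta x_r'=x_r(\theta)$. It therefore gives Theorems 3.3 and 4.1 of \cite{PW} (row 1), Theorem 4.10 (rows 2--4), and Corollaries 3.6 and 4.11 (row 5). Part (ii) gives Theorem 3.7 (row 1) and Theorem 4.13 (rows 1, 2, 4 and 5).
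\end{remark}

\subsection{Independent twins}

\begin{defn}
An \emph{ideal agent} at position $\theta$ takes turns until she wins. In round $r$ she follows rule \eqref{eq:rule} with the fixed thresholds $v_r(\theta)$ and $p_r$ in place of $\alpha$ and $\beta$. The \emph{twin} of agent $a$ is the ideal agent at position $\theta_a=(a-1)/n$ who uses the same variables $U_{raj}$ as $a$.
\end{defn}

Different twins use disjoint sets of variables and do not interact, so they are independent.

\begin{lemma}
\label{lem:ideal}
For an ideal agent at position $\theta$, each event of Theorem~\ref{thm:main} has probability exactly $h(\theta)$.
\end{lemma}

\begin{proof}
A turn taken in round $k$ ends in a win at the $j$th look with probability $(1-p_k)^{j-1}v_k(\theta)$, and in a loss at that look with probability $(1-p_k)^{j-1}(p_k-v_k(\theta))$. So its length has the law of $G_k$ and, independently of its length, it ends in a win with probability $v_k(\theta)/p_k$. Different turns use independent variables. By \eqref{eq:derivative}, the agent is thus present at round $r$ with probability
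\[
\prod_{k<r}\Bigl(1-\frac{v_k(\theta)}{p_k}\Bigr)=x_r'(\theta).
\]
Given that she is present, her bid has rank distributed as $G_1+\dots+G_r$, independently of whether it wins. This gives rows 1--4. Summing row 4 over rounds gives row 5.
\end{proof}

\begin{lemma}[coupling]
\label{lem:coupling}
Fix $m\ge1$. Uniformly in $a$, the probability that agent $a$ and her twin obtain different results at some look in the first $m$ rounds is $O(n^{-1/2})$.
\end{lemma}

\begin{proof}
All constants in this proof depend only on $m$. Say that an agent \emph{splits} at the first look whose result differs from her twin's. Number the turns of the first $m$ rounds $t=1,\dots,mn$, and let $d_t$ be the expected number of agents who split before turn $t$. Then $d_1=0$, and $d_{t+1}-d_t$ is the probability of a split in turn $t$.

Let $t$ be the turn of agent $a$ in round $r$. Let $X$ and $N$ be the numbers of free items at the start of this turn and of this round, and put
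\[
\Delta=|X-nv_r(\theta_a)|+|N-nw_r|.
\]

\emph{Step 1: the error in supply.}
Let $Y$ be the number of twins unmatched at the start of turn $t$. By Lemma~\ref{lem:ideal} and \eqref{eq:derivative}, the twin of $b$ wins in round $k$ with probability $x_k'(\theta_b)-x_{k+1}'(\theta_b)=-v_k'(\theta_b)$. Approximating Riemann sums of smooth functions by integrals, we find
\begin{align*}
\E Y&=n+\sum_{k<r}\sum_{b\le n}v_k'(\theta_b)+\sum_{b<a}v_r'(\theta_b)\\
&=n+n\sum_{k<r}(w_{k+1}-w_k)+n\bigl(v_r(\theta_a)-w_r\bigr)+O(1)
=nv_r(\theta_a)+O(1).
\end{align*}
The twins are independent, so $\operatorname{Var}Y\le n$. Since $X$ is the number of unmatched agents, $|X-Y|$ is at most the number of splits so far. Hence
\[
\E|X-nv_r(\theta_a)|\le d_t+O(\sqrt n).
\]
At the first turn of round $r$, the left side is $\E|N-nw_r|$. As $d_t$ is nondecreasing, it follows that $\E\Delta\le 2d_t+O(\sqrt n)$.

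\emph{Step 2: the chance of a split.}
Let $K$ be the number of looks made by the twin of $a$ before round $r$, so that $\E K\le\sum_{k<r}1/p_k=O(1)$. Both $K$ and $\Delta$ are determined before turn $t$. Condition on all the variables $U$ belonging to earlier turns.

For $a$ to split at the $j$th look of turn $t$, she must be present and not yet have split, and her twin must skip at the first $j-1$ looks of the turn. These skips have probability $(1-p_r)^{j-1}$. The look in question is then at her $s$th choice, with $s=K+j$. Because $X\le N\le n-s+1$, replacing the denominator $n-s+1$ by $n$ in \eqref{eq:thresholds} changes each threshold by at most $s/n$. Therefore
\[
|\alpha-v_r(\theta_a)|+|\beta-p_r|\le\frac{\Delta+2(K+j)}{n}.
\]
The two results can differ only if $U_{raj}$ lies between $\alpha$ and $v_r(\theta_a)$ or between $\beta$ and $p_r$, and the left side bounds the probability of this. Sum over $j$, take expectations, and use Step 1 and $p_r>0$. For some constant $B$, we obtain
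\begin{equation}
\label{eq:recursion}
d_{t+1}-d_t\le\sum_{j\ge1}(1-p_r)^{j-1}\,\frac{\E\Delta+2(\E K+j)}{n}
\le\frac Bn\bigl(d_t+\sqrt n\bigr).
\end{equation}

\emph{Step 3: iteration.}
By \eqref{eq:recursion}, $d_t+\sqrt n\le(1+B/n)^{t-1}\sqrt n\le e^{Bm}\sqrt n$. Substituting this back into \eqref{eq:recursion} shows that any given turn contains a split with probability at most $Be^{Bm}/\sqrt n$. Each agent has $m$ turns, and the lemma follows.
\end{proof}

\subsection{Groups of agents and individual agents}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tilde H_a$ be the event corresponding to $H_a$ for the twin of $a$. Each event in the table depends only on the agent's own results in the first $s$ rounds. Lemmas~\ref{lem:ideal} and~\ref{lem:coupling} therefore give, uniformly in $a$,
\[
\PP(\tilde H_a)=h(\theta_a),\qquad \E\bigl|1_{H_a}-1_{\tilde H_a}\bigr|=O(n^{-1/2}).
\]
Since $h$ is smooth and $|\theta_{a_n(\theta)}-\theta|\le2/n$, this proves (ii). For (i), replacing $H_a$ by $\tilde H_a$ changes the sum by $O(\sqrt n)$ in $L^1$. The new sum has independent terms, so its variance is at most $n$, and its mean is $\sum_{a\in A_n(\theta)}h(\theta_a)=n\int_0^\theta h+O(1)$.
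\end{proof}

The applications use one more property of ideal agents.

\begin{lemma}
\label{lem:monotone}
Run ideal agents at all positions on one set of uniform variables. The rank $S(\theta)$ obtained at position $\theta$ is nondecreasing in $\theta$ and almost surely finite. In particular, $\sum_s q_s(\theta)=1$.
\end{lemma}

\begin{proof}
The skip threshold $p_r$ does not depend on $\theta$, and the win threshold $v_r(\theta)$ is nonincreasing. This gives monotonicity. At $\theta=1$, a turn in round $r$ ends in a win with probability $w_{r+1}/p_r$, which is $e^{-1}$ for AB and $\omega_{r+1}$ for NB. We have $\sum_r\omega_r=\infty$, since otherwise $\omega_{r+1}=\exp(-\sum_{k\le r}\omega_k)$ would be bounded away from $0$. In both cases a win eventually occurs, almost surely.
\end{proof}

\section{Serial Dictatorship}
\label{s:SD}

Here no coupling is needed. Whatever her predecessors have chosen, agent $a$ finds $a-1$ items taken. The ranks obtained are therefore independent, and for $s\le n$ the rank of agent $a$ exceeds $s$ with probability
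\begin{equation}
\label{eq:SD}
\prod_{j=1}^s\frac{a-j}{n-j+1}.
\end{equation}
For fixed $s$ this is $(a/n)^s+O(1/n)$, uniformly in $a$. By the same mean and variance computation as above, row 5 of Theorem~\ref{thm:main} holds for SD with $q_s(\theta)=\theta^{s-1}(1-\theta)$. These $q_s(\theta)$ sum to $1$ when $\theta<1$.

\section{Welfare}
\label{s:welfare}

Let an agent's $s$th choice be worth $\sigma_n(s)$, where $1\ge\sigma_n(1)\ge\dots\ge\sigma_n(n)\ge0$ and $\sigma_n(s)\to\lambda_s$ for each $s$. The main examples are \emph{$k$-approval}, with $\sigma_n(s)=1_{s\le k}$, and \emph{Borda}, with $\sigma_n(s)=(n-s)/(n-1)$. Write $W_n(\theta)$ for the total utility of $A_n(\theta)$, and put $\Lambda=\sum_s\lambda_sq_s$. The truncation arguments in this section and the next follow those of \cite{PW}.

\begin{theorem}[limiting welfare]
For NB, AB and SD, $\frac1nW_n(\theta)\cvginprob\int_0^\theta\Lambda(\phi)\,d\phi$.
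\end{theorem}

\begin{proof}
Fix $\ell$. By Theorem~\ref{thm:main}(i) and Section~\ref{s:SD}, the contribution of ranks at most $\ell$ to $W_n(\theta)/n$ converges in probability to $\int_0^\theta\sum_{s\le\ell}\lambda_sq_s$. The remaining contribution is nonnegative and at most $1/n$ times the number of other agents in $A_n(\theta)$. This bound converges in probability to $\int_0^\theta(1-\sum_{s\le\ell}q_s)$. Now let $\ell\to\infty$, using dominated convergence and the fact that $\sum_sq_s=1$ on $[0,1)$.
\end{proof}

\begin{corollary}
For Borda utilities, $W_n(\theta)/n\cvginprob\theta$ under all three algorithms. For $k$-approval, the limit of $W_n(1)/n$ is $1-\omega_{k+1}$ under NB, $(1-e^{-1})\sum_{r\le s\le k}e^{1-r}u_{rs}$ under AB, and $k/(k+1)$ under SD.
\end{corollary}

\section{Order bias}
\label{s:bias}

Normalize the utilities so that $\sigma_n(1)=1$ and $\sigma_n(n)=0$, and let $\mu_n(a)$ be the expected utility of agent $a$. The \emph{order bias} \cite{FPW} is $\max_a\mu_n(a)-\min_a\mu_n(a)$. Agent $1$ always receives her first choice, so the maximum is $1$.

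\begin{theorem}[limiting order bias]
For NB and AB, the order bias converges to $1-\Lambda(1)$.
\end{theorem}

\begin{proof}
Split $\mu_n(a)$ and $\Lambda(a/n)$ at a fixed rank $\ell$. Theorem~\ref{thm:main}(ii) and Lemma~\ref{lem:monotone} give
\[
\limsup_{n\to\infty}\,\max_a|\mu_n(a)-\Lambda(a/n)|
\le\sup_\theta\PP(S(\theta)>\ell)=\PP(S(1)>\ell),
\]
which tends to $0$ as $\ell\to\infty$. By Lemma~\ref{lem:monotone} again, $\Lambda(\theta)=\E\lambda_{S(\theta)}$ is nonincreasing. Hence $\min_a\mu_n(a)\to\Lambda(1)$.
\end{proof}

\begin{corollary}
The Borda order bias of both Boston algorithms tends to $0$. The $k$-approval order bias tends to $z_{k+1}'(1)$ under NB, and to $1-e^{-1}\sum_{r\le s\le k}(1-e^{-1})^{r-1}u_{rs}$ under AB.
\end{corollary}

Under SD, \eqref{eq:SD} is nondecreasing in $a$ and equals $1-s/n$ when $a=n$. The last agent is thus the worst off, and her rank is uniform. The order bias is exactly $1-k/n$ for $k$-approval (with $k<n$) and $1/2$ for Borda.

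\section{Conclusion}
\label{s:conclude}

In the model of Section~\ref{ss:process}, the two Boston algorithms differ only in one threshold, and agents interact only through the number of free items. This is why one estimate controls exit rounds and ranks, for groups and for individuals. Lemma~\ref{lem:coupling} also shows that the results of any fixed number of agents, over a fixed number of rounds, are asymptotically independent.

The closest earlier work is \cite{PW}, to which we owe the limiting functions, their reading as survival probabilities, and the description of $u_{rs}$ by geometric variables. Revealing random preferences only when they are needed is a classical device from stable matching \cite{Wi,Kn}. Ortega \cite{Or} applied it to a sequential version of the Boston algorithm, and his Lemma 1 contains essentially the probability $\alpha$ of our Lemma~\ref{lem:look}. He proves that the expected average rank is asymptotic to $\log n$ for both variants, and does not rederive the limits considered here.

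Coupling an interacting system to independent copies of its limit, and closing the estimate by Gronwall's inequality, is the standard method for propagation of chaos; see Sznitman \cite{Sz}. A discrete Gronwall argument also underlies Warnke's proof of the differential equation method \cite{Wa}. What we add is the common threshold description of the two algorithms and the resulting coupling, whose proof uses no theorem from these sources.

Our constants grow quickly with the number of rounds, so the argument does not control the far tail of the rank distribution, which determines the average rank. On the other hand, the treatment of order bias does not require knowing which agent is worst off for finite $n$. It may therefore suit the variants proposed in \cite{PW} in which the tiebreak order is reversed between rounds.

\end{document}
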